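\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cond}[prop]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[1]{\lfloor #1\rfloor}

\title{Open-end monitoring based on the retrospective CUSUM statistic with arbitrary threshold functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

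\begin{document}
\maketitle

\begin{abstract}
Open-end sequential tests based on the retrospective CUSUM statistic, or on its $L_1$ and $L_2$ variants, are known to be asymptotically valid when the threshold exceeds the natural scale of the detector by a power of time and the data admit a Brownian approximation with a polynomial rate. We remove every restriction on the threshold function other than continuity. Under the same approximation, or for independent observations with only a finite variance, the probability of a false alarm converges to its Brownian counterpart for every threshold function. In the independent case, a finite variance is also necessary. For time series satisfying Hannan's second-order condition, the convergence holds for all multiples of the threshold function but at most one, at which it can fail. We characterize the threshold functions giving a finite limit and obtain an exact integral test for the smallest ones. With an iterated logarithm threshold, all three procedures are consistent wherever the change occurs, for change sizes of minimax optimal order.
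\end{abstract}

\section{Introduction}

A monitoring procedure in the sense of \citet{CSW96} starts from a \emph{learning sample} $X_1,\dots,X_m$, assumed to be free of change, and examines later observations one at a time. At each time $k>m$, a \emph{detector} $D_m(k)$ is evaluated, and an alarm is raised as soon as it exceeds a suitable multiple of $w(k/m)$, where $w$ is the \emph{threshold function}; see \citet{AK24} for a review. An \emph{open-end} procedure has no last observation, so that its level is the probability of ever raising an alarm under
\begin{equation}\label{eq:H0}
H_0:\ X_1,X_2,\dots \text{ is part of a strictly stationary sequence } (X_i)_{i\in\Z}.
\end{equation}
Lower thresholds give more power. One therefore wishes to know how low $w$ can be taken, and for which data the Brownian approximation then gives the correct level.

We study these questions for the three detectors of \citet{HK21}, who, following \citet{GKD21}, treat every past monitoring time as a candidate change-point. Their main result (Theorem~3.3 there) is a limit theorem under $H_0$ with three restrictions. The threshold must exceed the natural scale of the detector by a factor $t^\eta$, $\eta>0$. It must be bounded away from zero at the start of the monitoring. Finally, the partial sums must admit a Brownian approximation with a polynomial rate, which for independent data requires more than two moments. In their Remark~3.5, they conjecture that $t^\eta$ can be replaced by $\sqrt{\log\log t}$. The multivariate extension of \citet{HKV24} keeps the factor $t^\eta$ and repeats the conjecture in its Remark~2.11.

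Logarithmic factors have since been reached for other detectors, under moment assumptions beyond the variance, by \citet{KD25}, \citet{BK25} and \citet{BHT26}. In particular, for sub-Gaussian data, \citet{BK25} detect a change of size $\Delta$ at a late time $k^\star$ when $|\Delta|\sqrt{k^\star}$ dominates $\sqrt{\log(k^\star/m)}$; see also \citet{YMWR23}. More is known for ordinary partial sums. \citet{RS70} proved the convergence of crossing probabilities for independent, identically distributed (i.i.d.) variables with finite variance and eventually monotone upper-class boundaries, and \citet{CSW08} give optimal weighted approximations near the origin. Among recent works, \citet{GK25} allow flexible boundaries with polynomial margins, and \citet{GL26} treat iterated logarithm boundaries for dependent data with more than two moments.

The aim of this work is to settle the matter for the retrospective CUSUM. We prove the limit theorem for \emph{every} continuous threshold function, with no growth or monotonicity assumption, and under second-moment conditions only. The conjecture above is a special case. We also determine exactly when the limit is finite and when a false alarm can be avoided with positive probability. As a consequence, the factor $\sqrt{\log(k^\star/m)}$ in the detection boundary is lowered to $\sqrt{\log\log(k^\star/m)}$, which cannot be improved.

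The detectors are recalled in the second section. Section~\ref{sec:asym} contains the asymptotic results under the null and under alternatives, and Section~\ref{sec:small} identifies the smallest threshold functions. Proofs are gathered in the appendices. Limits are taken as $m\to\infty$ unless another variable is indicated.

\section{The retrospective CUSUM and its threshold functions}\label{sec:det}

Let $\bar X_{j:k}$ be the mean of $X_j,\dots,X_k$. Fix $p\in[1,\infty]$ and, for $k>m$, let
\begin{equation}\label{eq:Dm}
D_m(k)=\bigg[\frac1m\sum_{j=m}^{k-1}\Big\{\frac{j(k-j)}{m^{3/2}}\,|\bar X_{1:j}-\bar X_{j+1:k}|\Big\}^p\bigg]^{1/p},
\end{equation}
read as a maximum over $j$ when $p=\infty$. The detectors $R_m$, $S_m$ and $T_m$ of \citet{HK21} correspond to $p=\infty$, $1$ and $2$. With $W$ a standard Brownian motion, the Brownian counterpart of \eqref{eq:Dm} is
\[
D(t)=\big\|s\mapsto tW(s)-sW(t)\big\|_{L^p[1,t]},\qquad t>1.
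\]

By a \emph{threshold function}, we mean any continuous $w:(1,\infty)\to(0,\infty)$. Let $\kappa=1/2+1/p$. Since $D(1+u)$ is of order $(1+u)u^\kappa$, both for small and for large $u$, we write
\begin{equation}\label{eq:h}
w(1+u)=(1+u)\,u^\kappa\,h(u),\qquad u>0,
\end{equation}
and set $J_n=[2^n,2^{n+1}]$ and $h_n=\min_{u\in J_n}h(u)$ for $n\in\Z$. We call $w$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{n\in\Z}\exp(-c\,h_n^2)<\infty\qquad\text{for some }c>0.
\end{equation}

The main examples are
\begin{equation}\label{eq:examples}
w(t)=t^{1+\kappa}\,\phi(t)\,\max\Big\{\Big(\frac{t-1}{t}\Big)^\gamma,\epsilon\Big\},\qquad \gamma\ge0,\ \epsilon\in[0,1),
\end{equation}
with $\phi(t)=t^\eta$ for some $\eta>0$, or with $\phi(t)=\sqrt{\ell(t)}$, where $\ell(t)=\log\log\max(t,e^e)$. Those studied in \citet{HK21} have $\phi(t)=t^\eta$ and $\epsilon>0$. As $u\to0$, $h(u)$ is of order $u^{-\kappa}$ if $\epsilon>0$, and of order $u^{\gamma-\kappa}$ if $\epsilon=0$. Hence, for both choices of $\phi$, \eqref{eq:examples} is admissible if and only if $\epsilon>0$ or $\gamma<\kappa$. The constant $\epsilon$ can thus be dropped exactly when $\gamma<1/2$ for $R_m$, $\gamma<3/2$ for $S_m$ and $\gamma<1$ for $T_m$.

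\section{Asymptotics of the procedures}\label{sec:asym}

Under $H_0$, we work with the following condition.

\begin{cond}\label{cond:H0}
The sequence $(X_i)_{i\in\Z}$ is strictly stationary with mean $\mu$, finite variance and long-run variance $\sigma^2=\sum_{i\in\Z}\mathrm{Cov}(X_0,X_i)\in(0,\infty)$, and one of the following holds.
\begin{enumerate}[(i)]
\item For some $\xi\in(0,1/2)$ and some standard Brownian motions $W_m$,
\[
\sup_{k\ge1}k^{-\xi}\Big|\sum_{i=m+1}^{m+k}(X_i-\mu)-\sigma W_m(k)\Big|=O_\Pr(1).
\]
\item The $X_i$ are independent.
\item $X_i=\Psi(\zeta_i,\zeta_{i-1},\dots)$ for a measurable $\Psi$ and a stationary ergodic sequence $(\zeta_i)$. Moreover, with $\F_i$ generated by $(\zeta_j)_{j\le i}$ and $P_i=\Ex(\cdot\mid\F_i)-\Ex(\cdot\mid\F_{i-1})$,
\[
X_0-\mu=\sum_{j\ge0}P_{-j}X_0\qquad\text{and}\qquad\sum_{j\ge0}\|P_{-j}X_0\|_2<\infty.
\]
\end{enumerate}
\end{cond}

Statement (i) is one of the two approximations assumed in Condition~3.1 of \citet{HK21}; the other is not needed. Statement (iii) is the condition of \citet{Han79}. It covers stationary ergodic martingale differences with finite variance, and causal linear processes with summable coefficients and square-integrable i.i.d.\ innovations.

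For a threshold function $w$, define the $[0,\infty]$-valued random variables
\[
L_m=\sigma^{-1}\sup_{k>m}\frac{D_m(k)}{w(k/m)}\qquad\text{and}\qquad L=\sup_{t>1}\frac{D(t)}{w(t)},
\]
and let $x_0=\inf\{x>0:\Pr(L\le x)>0\}\in[0,\infty]$. The probability of a false alarm for the threshold $x\sigma w$ is $\Pr(L_m>x)$. Our main result, proven in Appendix~\ref{app:H0}, is the following.

\begin{thm}\label{thm:H0}
Let $p\in[1,\infty]$ and let $w$ be any threshold function. Under Condition~\ref{cond:H0}, $L_m$ converges in distribution to $L$ in $[0,\infty]$. More precisely, under (i) or (ii),
\begin{equation}\label{eq:main}
\Pr(L_m\le x)\to\Pr(L\le x)\qquad\text{for every }x\in(0,\infty).
\end{equation}
Under (iii), \eqref{eq:main} holds except possibly when $x=x_0$ and $\Pr(L=x_0)>0$.
\end{thm}

Statement \eqref{eq:main} is stronger than convergence in distribution, because $L$ has an atom at $x_0$ for the smallest threshold functions (see Corollary~\ref{cor:small}). The next result describes the limit in terms of the probabilities
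\[
\pi_n(x)=\Pr\{D(1+u)>x\,w(1+u)\text{ for some }u\in J_n\},\qquad n\in\Z.
\]

\begin{thm}\label{thm:limit}
Let $p\in[1,\infty]$ and let $w$ be any threshold function.
\begin{enumerate}[(a)]
\item For $x\in(0,\infty)$, $\Pr(L\le x)>0$ if and only if $\sum_{n\in\Z}\pi_n(x)<\infty$.
\item If $w$ is admissible, then $L<\infty$ almost surely. Otherwise, $L=\infty$ almost surely.
\item The distribution function of $L$ is continuous on $(0,\infty)\setminus\{x_0\}$.
\end{enumerate}
\end{thm}

Neither the finite variance nor the exception in Theorem~\ref{thm:H0} can be removed.

\begin{prop}\label{prop:sharp}
\begin{enumerate}[(a)]
\item Let the $X_i$ be i.i.d.\ and not constant, with no moment assumption. Then $\sup_{k>m}D_m(k)/w(k/m)=O_\Pr(1)$ if and only if $\Ex(X_1^2)<\infty$ and $w$ is admissible.
\item If $x_0\in(0,\infty)$ and $\Pr(L=x_0)>0$, there is a Gaussian sequence satisfying Condition~\ref{cond:H0}(iii) for which $\liminf_m\Pr(L_m\le x_0)=0$.
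\end{enumerate}
\end{prop}

Combining Theorems~\ref{thm:H0} and~\ref{thm:limit} with Slutsky's lemma gives the form needed to carry out the tests.

\begin{cor}\label{cor:H0}
Assume Condition~\ref{cond:H0}, let $w$ be admissible and let $0<\alpha<\Pr(L>x_0)$. There exists $q\in(x_0,\infty)$ with $\Pr(L>q)=\alpha$ and, for any estimator $\sigma_m$ computed from the learning sample and converging in probability to $\sigma$,
\[
\Pr\{D_m(k)>\sigma_m\,q\,w(k/m)\text{ for some }k>m\}\to\alpha.
\]
\end{cor}

For the admissible functions in \eqref{eq:examples} and $p\in\{1,2,\infty\}$, Corollary~\ref{cor:small} shows that every $\alpha\in(0,1)$ is allowed.

We now consider a change in the mean, with no restriction on its location.

\begin{cond}\label{cond:H1}
For integers $k_m^\star\ge m$ and real numbers $\Delta_m$, $X_i=Y_i$ if $i\le k_m^\star$ and $X_i=Y_i'+\Delta_m$ otherwise. Here $(Y_i)$ and $(Y_i')$ are strictly stationary sequences with the same mean, each satisfying the functional central limit theorem.
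\end{cond}

\begin{thm}\label{thm:H1}
Let $p\in[1,\infty]$ and let $w$ be admissible. Under Condition~\ref{cond:H1}, if
\[
\frac{|\Delta_m|\sqrt{k_m^\star}}{h(3k_m^\star/m-1)}\to\infty,
\]
then $\sup_{k>m}D_m(k)/w(k/m)\to\infty$ in probability. For \eqref{eq:examples} with $\phi=\sqrt\ell$, the requirement is
\begin{equation}\label{eq:rate}
|\Delta_m|\,\{k_m^\star/\ell(k_m^\star/m)\}^{1/2}\to\infty.
\end{equation}
\end{thm}

In \citet{HK21}, $R_m$ is studied under $\sqrt m|\Delta_m|\to\infty$, and $S_m$ and $T_m$ only for a fixed change at a time proportional to $m$. The next result, proven with Theorem~\ref{thm:H1} in Appendix~\ref{app:H1}, shows that no procedure improves on the order in \eqref{eq:rate} uniformly in the location of the change. Iterated logarithms play a similar role in retrospective testing \citep[see, e.g.,][]{VFLR23}.

\begin{prop}\label{prop:lower}
Fix $m$ and $b\in(0,1)$. Under $\Pr_0$, let the $X_i$ be independent standard normal. For $k\ge m$, let $\Pr_k$ be obtained by adding $b\{\ell(k/m)/k\}^{1/2}$ to $X_1,\dots,X_k$. Then, for every event $A$ determined by $(X_i)_{i\ge1}$, $\liminf_{k\to\infty}\Pr_k(A)\le\Pr_0(A)$.
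\end{prop}

\section{The smallest threshold functions}\label{sec:small}

For monotone $h$, the criterion in Theorem~\ref{thm:limit}(a) becomes an integral test of Kolmogorov--Erd\H{o}s type \citep{Erd42}. Let $\bar F_0$ and $\bar F_\infty$ be the survival functions of the $L^p[0,1]$ norm of a standard Brownian motion and of a standard Brownian bridge, respectively.

\begin{thm}\label{thm:test}
Suppose that $h$ in \eqref{eq:h} is nonincreasing near $0$ and nondecreasing near $\infty$. Then $\Pr(L\le1)>0$ if and only if
\[
\int_0^1h(u)^2\,\bar F_0\{h(u)\}\,\frac{\dd u}{u}+\int_1^\infty h(u)^2\,\bar F_\infty\{h(u)\}\,\frac{\dd u}{u}<\infty.
\]
\end{thm}

Under Condition~\ref{cond:H0}(i) or (ii), this is therefore the exact criterion for the threshold $\sigma w$ to have an asymptotic level smaller than one. For $p=\infty$, the second integral has the form found by \citet{Chu49} for the Kolmogorov--Smirnov statistic.

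\begin{cor}\label{cor:small}
Let $(\lambda,a_0)$ be $(2,2)$ for $R_m$, $(6,3/2)$ for $S_m$ and $(\pi^2/2,3/2)$ for $T_m$.
\begin{enumerate}[(a)]
\item If $w$ in \eqref{eq:examples} is admissible, then $L$ has a continuous distribution function, with $x_0=0$ for $\phi(t)=t^\eta$ and $x_0=\lambda^{-1/2}$ for $\phi=\sqrt\ell$.
\item If $h(u)=u^{-\kappa}$ for small $u$ and $\lambda h(u)^2=\log\log u+a\log\log\log u$ for large $u$, then $x_0=1$, and $\Pr(L=1)>0$ if and only if $a>a_0$.
\end{enumerate}
\end{cor}

Both results are proven in Appendix~\ref{app:test}.

\begin{remark}
The proof uses the fact that the bridges $\{W(s)-sW(t)/t\}\1(s\le t)$ have independent increments in $t$. For $p=\infty$, L\'evy's inequality and Kolmogorov's bound $\bar F_\infty(x)\le2e^{-2x^2}$ then give, for $1<t_1<t_2$,
\[
\Pr\{D(t)>w(t)\text{ for some }t\in[t_1,t_2]\}\le4\exp\Big[-\frac{2}{t_2}\min_{t\in[t_1,t_2]}\Big\{\frac{w(t)}{t}\Big\}^2\Big].
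\]
Summing over a partition of $[T,\infty)$ bounds the error made by simulating the distribution of $L$ up to a finite horizon $T$.
\end{remark}

\section{Concluding remarks}

For the retrospective CUSUM detectors, the shape of the threshold function is no obstacle to the Brownian approximation. With i.i.d.\ data, the approximation is valid as soon as the variance is finite, and the usable thresholds are determined by the Brownian limit alone. We have not investigated finite-sample behavior or computed quantiles. We also make no optimality claim about detection delays, for which the procedures of \citet{BK25} are specifically designed.

\appendix

\section{Proofs of the results under $H_0$}\label{app:H0}

We take $\mu=0$ and $\sigma=1$. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $m$, $n$ or $K$. The standard normal distribution function is $\Phi$, and $\bar\Phi=1-\Phi$.

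For $z\in\R$, a function $f$ on $[0,\infty)$ and $0\le v\le u$, let
\[
g_u(v)=\frac{u-v}{1+u}\,z+f(v)-\frac{1+v}{1+u}\,f(u),
\]
and define
\[
\Gamma[z,f](u)=u^{-\kappa}\|g_u\|_{L^p[0,u]},\qquad
\Gamma_m[z,f](u)=u^{-\kappa}\|g_u(\ip{m\,\cdot}/m)\|_{L^p[0,u]},
\]
the latter for $u\in m^{-1}\N$. Both are seminorms in $(z,f)$. With $\|f\|_{(n)}=2^{-(n+1)/2}\sup_{v\le2^{n+1}}|f(v)|$, we have, for $u\in J_n$,
\begin{equation}\label{eq:bound}
\Gamma[z,f](u),\ \Gamma_m[z,f](u)\ \le\ u^{-1/2}\sup_{v\le u}|g_u(v)|\ \le\ 2^{1-|n|/2}|z|+3\|f\|_{(n)}.
\end{equation}
For $\Gamma_m$, only the values of $f$ on $m^{-1}\Z$ matter, and the suprema may be restricted to this grid.

Let $z_m=m^{-1/2}\sum_{i=1}^mX_i$ and $f_m(v)=m^{-1/2}\sum_{i=m+1}^{m+\ip{mv}}X_i$. Let $Z=W(1)$, let $B=W(1+\cdot)-W(1)$, a standard Brownian motion independent of $Z$, and let $G=\Gamma[Z,B]$. Since $j(k-j)(\bar X_{1:j}-\bar X_{j+1:k})=k\sum_{i\le j}X_i-j\sum_{i\le k}X_i$,
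\begin{equation}\label{eq:repr}
\frac{D_m(k)}{w(k/m)}=\frac{\Gamma_m[z_m,f_m](u)}{h(u)}\quad\text{for }u=\frac km-1,\qquad\text{and}\qquad\frac{D(1+u)}{w(1+u)}=\frac{G(u)}{h(u)}.
\end{equation}

We use the following known results. By duality and path continuity, the suprema of weighted Gaussian norms considered below have the form $Y=\sup_i|\xi_i|$ for a countable centered Gaussian family $(\xi_i)$. For such variables:
\begin{itemize}
\item $x\mapsto\Phi^{-1}\{\Pr(Y\le x)\}$ is concave where $\Pr(Y\le x)>0$ \citep{Ehr83};
\item adding an independent centered Gaussian family to $(\xi_i)$ cannot increase $\Pr(Y\le x)$ \citep{And55};
\item $\Pr(Y\le1,Y'\le1)\ge\Pr(Y\le1)\Pr(Y'\le1)$ if $Y$ and $Y'$ come from jointly Gaussian families \citep{Roy14}.
\end{itemize}
Next, let $\omega(B,t,\delta)=t^{-1/2}\sup\{|B(s)-B(s')|:s,s'\le2t,\ |s-s'|\le\delta t\}$. The reflection principle gives, for $y,t>0$ and $\delta\in(0,1]$,
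\begin{equation}\label{eq:BM}
\Pr(\|B\|_{(n)}>y)\le2e^{-y^2/2},\qquad\Pr\{\omega(B,t,\delta)>y\}\le C\delta^{-1}e^{-cy^2/\delta}.
\end{equation}
Finally, we need the Skorokhod embedding \citep[Theorem~A.1]{HH80}. A square-integrable martingale with differences $e_i$ can be realized as $\sum_{i\le k}e_i=W'(\tau_k)$, with $W'$ a standard Brownian motion and $\tau_k=\theta_1+\dots+\theta_k$. Here $(e_i,\theta_i)$ is adapted to a filtration $(\mathcal G_i)$, $\theta_i\ge0$, and, for integers $r\ge2$,
\begin{equation}\label{eq:Sk}
\Ex(\theta_i\mid\mathcal G_{i-1})=\Ex(e_i^2\mid\mathcal G_{i-1}),\qquad\Ex(\theta_i^r\mid\mathcal G_{i-1})\le2\,r!\,\Ex(e_i^{2r}\mid\mathcal G_{i-1}).
\end{equation}
If the $e_i$ are independent, the conditional moments on the right are the ordinary ones.

The first two lemmas concern the limit. For $a\in\R$, let
\[
A_n(a)=\{G(u)>h(u)-a/h_n\text{ for some }u\in J_n\},\qquad\pi_n=\pi_n(1)=\Pr\{A_n(0)\}.
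\]

\begin{lem}\label{lem:block}
With constants that do not depend on $w$,
\begin{equation}\label{eq:pin}
c\,e^{-Ch_n^2}\le\pi_n\le Ce^{-ch_n^2}.
\end{equation}
Moreover, for every $M>0$, there are $H_M$ and $C_M$, not depending on $w$ or $n$, such that $C_M^{-1}\pi_n\le\Pr\{A_n(a)\}\le C_M\pi_n$ whenever $|a|\le M$ and $h_n\ge H_M$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{eq:bound} and \eqref{eq:BM}. By H\"older's inequality, $G(u)\ge u^{-3/2}|\int_0^ug_u|$. The integral is a multiple of $Z$ plus $\int_0^u(b-r)\,\dd B(r)$ for some real $b$, so its variance is at least $u^3/12$. Taking $u$ with $h(u)=h_n$ gives $\pi_n\ge\bar\Phi(\sqrt{12}\,h_n)$, which completes \eqref{eq:pin}.

Let $Y=\sup_{J_n}G/h$, $\psi(x)=\Phi^{-1}\{\Pr(Y\le x)\}$, $y=\psi(1)$ and $\eps=M/h_n^2$. For large $h_n$, we have $\eps\le1/2$ and, by the upper bound applied to $h/2$, $\psi(1/2)\ge0$. Also $y\le\sqrt{12}\,h_n$. The concavity of $\psi$ yields
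\[
(1-2\eps)y\le\psi(1-\eps)\le\psi(1+\eps)\le(1+2\eps)y.
\]
Since $|(\log\bar\Phi)'(x)|\le1+x$ for $x\ge0$, the logarithms of $\Pr(Y>1\pm\eps)$ differ from $\log\pi_n$ by at most $2\eps y(1+2y)\le CM$. It remains to note that $\{Y>1+\eps\}\subset A_n(a)\subset\{Y>1-\eps\}$.
\end{proof}

\begin{lem}\label{lem:BC}
If $\sum_n\pi_n=\infty$, then $\Pr\{\bigcup_nA_n(0)\}=1$.
\end{lem}

\begin{proof}
Let $H$ be large; the constants below do not depend on it. Replacing $h$ by $\max(h,H)$ can only shrink the union. It preserves the divergence, because either finitely many $\pi_n$ change or, by \eqref{eq:pin}, infinitely many of the new ones are bounded below. So assume $h\ge H$. By \eqref{eq:pin}, the indices with $h_n>1+|n|$ contribute a convergent series. Given an integer $r$, chosen below, there is thus a set $\mathcal N$ contained in one residue class modulo $r$ such that $h_n\le1+|n|$ on $\mathcal N$ and $\sum_{\mathcal N}\pi_n=\infty$.

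For $n\in\mathcal N$, let $q_n=\lceil8\log_2h_n\rceil$, $B_n=B-B(\cdot\wedge2^{n-q_n})$ and $G_n=\Gamma[0,B_n]$. Both $2^{-q_n/2}$ and $2^{-|n|/2}$ are at most $h_n^{-4}$. Hence, by \eqref{eq:bound} and \eqref{eq:pin},
\[
\Pr\big(\sup\nolimits_{J_n}|G-G_n|>1/h_n\big)\le Ce^{-ch_n^6}\le\pi_n/H.
\]
Let $A_n'=\{G_n(u)>h(u)+1/h_n\text{ for some }u\in J_n\}$. The previous display and Lemma~\ref{lem:block} with $a=-2$ give
\begin{equation}\label{eq:Aprime}
\Pr\{A_n'\setminus A_n(0)\}\le\pi_n/H,\qquad c\pi_n\le\Pr(A_n')\le2\pi_n.
\end{equation}

Take $n<n'$ in $\mathcal N$ and let $l=n'-n\ge r$. The event $A_n'$ depends only on the increments of $B$ over $[2^{n-q_n},2^{n+1}]$, so $A_n'$ and $A_{n'}'$ are independent if $l>q_{n'}$. Otherwise, write
\[
B_{n'}=\{B-B(\cdot\wedge2^{n+1})\}+\{B(\cdot\wedge2^{n+1})-B(\cdot\wedge2^{n'-q_{n'}})\}.
\]
On $A_{n'}'$, one of the two terms has norm $\|\cdot\|_{(n')}$ larger than $h_{n'}/6$. The first term is independent of $A_n'$, and the second is a Brownian motion run for a time at most $2^{n+1}$. Therefore
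\[
\Pr(A_n'\cap A_{n'}')\le C\pi_n\exp(-ch_{n'}^2)+C\exp(-c2^rh_{n'}^2).
\]
By \eqref{eq:pin}, $r$ can be fixed so that the last term is at most $C\pi_{n'}\exp(-h_{n'}^2)$. As $l\le q_{n'}$ implies $h_{n'}\ge2^{(l-1)/8}$, we obtain $\Pr(A_n'\cap A_{n'}')\le C(\pi_n+\pi_{n'})\exp(-c2^{l/4})$.

For a finite $\mathcal N'\subset\mathcal N$, let $s=\sum_{\mathcal N'}\pi_n$ and $\nu=\sum_{\mathcal N'}\1_{A_n'}$. We have shown that $\Ex(\nu)\ge cs$ and $\mathrm{Var}(\nu)\le Cs$. If no $A_n(0)$ occurs, then $\nu$ equals $\sum_{\mathcal N'}\1_{A_n'\setminus A_n(0)}$, whose mean is at most $s/H$ by \eqref{eq:Aprime}. By Chebyshev's and Markov's inequalities, the probability that no $A_n(0)$ occurs is at most $C/s+C/H$. Let $s\to\infty$ and then $H\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:limit}]
For (a), replace $w$ by $xw$. If the series diverges, Lemma~\ref{lem:BC} gives $\Pr(L\le1)=0$. Each $\pi_n$ is smaller than one by \eqref{eq:bound}, since Brownian motion stays in any ball with positive probability. If the series converges, Royen's inequality thus gives $\Pr(L\le1)\ge\prod_n(1-\pi_n)>0$.

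By \eqref{eq:pin}, $c\exp(-Cx^2h_n^2)\le\pi_n(x)\le C\exp(-cx^2h_n^2)$. If $w$ is admissible, then $\Pr(L>x)\le\sum_n\pi_n(x)\to0$ as $x\to\infty$ by dominated convergence. If not, $\sum_n\pi_n(x)=\infty$ for every $x$. This proves (b). Finally, $\Phi^{-1}\{\Pr(L\le x)\}$ is finite and concave on $(x_0,\infty)$, which gives (c).
\end{proof}

The next three lemmas control the very beginning and the far end of the monitoring. In them, we assume that
\begin{equation}\label{eq:standing}
\sum_n\pi_n<\infty\qquad\text{and}\qquad h_n\le1+|n|\text{ for all }n.
\end{equation}
By \eqref{eq:pin}, $w$ is then admissible and $h_n\to\infty$ as $|n|\to\infty$. All estimates are meant for $|n|$ large, uniformly in $m$. We write $N=m2^{n+1}$ and $J_{m,n}=J_n\cap m^{-1}\N$. This set is empty unless $N\ge1$, and only such $n$ are considered. For $a>0$, let
\[
\cE_{m,n}(f,a)=\{\Gamma_m[0,f](u)>h(u)-a/h_n\text{ for some }u\in J_{m,n}\}.
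\]
An array $e_{m,n}\ge0$ is called \emph{negligible} if $\sup_m\sum_{|n|>K}e_{m,n}\to0$ as $K\to\infty$. The arrays $\pi_n$ and $1/(h_nN)$ are negligible. By \eqref{eq:pin}, so are $e^{-ch_n^4}$ and $h_n^8e^{-ch_n^6}$.

\begin{lem}\label{lem:grid}
Under \eqref{eq:standing}, $\Pr\{\cE_{m,n}(B,a)\}$ is negligible for every $a>0$.
\end{lem}

\begin{proof}
If $N<h_n^8$, the probability is at most $\Pr(3\|B\|_{(n)}>h_n/2)\le Ce^{-ch_n^2}\le C/(h_nN)$. If $N\ge h_n^8$, then, for $u\in J_{m,n}$,
\[
|\Gamma_m[0,B](u)-\Gamma[0,B](u)|\le\sqrt2\,\big\{\omega(B,2^{n+1},h_n^{-8})+2h_n^{-8}\|B\|_{(n)}\big\}.
\]
By \eqref{eq:BM}, the right-hand side exceeds $1/h_n$ with probability at most $Ch_n^8e^{-ch_n^6}$. Furthermore, by Anderson's inequality and Lemma~\ref{lem:block},
\[
\Pr\{\Gamma[0,B](u)>h(u)-(a+1)/h_n\text{ for some }u\in J_n\}\le\Pr\{A_n(a+1)\}\le C\pi_n.\qedhere
\]
\end{proof}

In the independent case, we truncate the observations and compare them with a Brownian motion of slightly smaller variance. This device goes back to \citet{Fel46} and \citet{Maj79}.

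\begin{lem}\label{lem:exact}
Under \eqref{eq:standing} and Condition~\ref{cond:H0}(i) or (ii),
\[
\lim_{K\to\infty}\limsup_{m\to\infty}\Pr\Big\{\bigcup_{|n|>K}\cE_{m,n}(f_m,1)\Big\}=0.
\]
\end{lem}

\begin{proof}
Assume (i) and let $B_m(v)=m^{-1/2}W_m(mv)$. It suffices to work on the event where the supremum in (i) is at most a fixed $M$. There, by \eqref{eq:bound}, $\Gamma_m[0,f_m]\le\Gamma_m[0,B_m]+3MN^{\xi-1/2}$ on $J_{m,n}$. If $N^{1/2-\xi}\ge h_n$, then $\cE_{m,n}(f_m,1)$ implies $\cE_{m,n}(B_m,1+3M)$, and Lemma~\ref{lem:grid} applies. Otherwise, it implies $3\|B_m\|_{(n)}>h_n/2$, which has probability at most $Ce^{-ch_n^2}\le C/(h_nN)$.

Assume (ii). We show that the probability of $\cE=\cE_{m,n}(f_m,1)$ is negligible. Relabel the monitoring observations as $X_1,X_2,\dots$, so that, by \eqref{eq:bound},
\begin{equation}\label{eq:large}
\cE\subset\Big\{\max_{k\le N}\Big|\sum_{i\le k}X_i\Big|>h_n\sqrt N/4\Big\}.
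\end{equation}
Let $U=|X_1|/\sqrt N$ and $\beta(N)=N\,\Ex\{\min(U,U^3)\}$. Summing geometric series inside the expectations gives, uniformly in $m$ and for $y>0$,
\[
\sum_n\beta(N)\le C\,\Ex(X_1^2)=C,\qquad\sum_nN\,\Pr(X_1^2>yN)\le2/y.
\]
Hence $\beta(N)/h_n$ is negligible, and so is the probability of the complement of $\Omega_0=\{\max_{i\le N}|X_i|\le\sqrt{h_nN}\}$. The variables $X_i^*=X_i\1(|X_i|\le\sqrt{h_nN})$ satisfy $N|\Ex(X_1^*)|\le\sqrt{N/h_n}$. By Bernstein's maximal inequality, for every set of indices $I$,
\begin{equation}\label{eq:Bern}
\Pr\Big(\max_{k\le N}\Big|\sum_{i\in I,\,i\le k}X_i^*\Big|>h_n\sqrt N/8\Big)\le2e^{-c\sqrt{h_n}}.
\end{equation}
If $\beta(N)>h_n^{-21}$, then \eqref{eq:large} and \eqref{eq:Bern} give $\Pr(\cE\cap\Omega_0)\le2e^{-c\sqrt{h_n}}\le C\beta(N)/h_n$, as required.

Suppose that $\beta(N)\le h_n^{-21}$. Let $b=\sqrt N\,h_n^{-10}$ and $\Omega_1=\{\max_{i\le N}|X_i|\le b\}$. On $\cE\cap\Omega_0\setminus\Omega_1$, some $|X_j|$ with $j\le N$ exceeds $b$. Since $|X_j|\le\sqrt{h_nN}\le h_n\sqrt N/8$, the event in \eqref{eq:Bern} occurs with $I=\{i:i\ne j\}$, and this event is independent of $X_j$. As $N\Pr(|X_1|>b)\le h_n^{30}\beta(N)$,
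\[
\Pr(\cE\cap\Omega_0\setminus\Omega_1)\le2h_n^{30}\beta(N)e^{-c\sqrt{h_n}}\le C\beta(N)/h_n.
\]

On $\Omega_1$, the $X_i$, $i\le N$, coincide with $X_i'=X_i\1(|X_i|\le b)$, and
\begin{equation}\label{eq:drift}
N|\Ex(X_1')|\le N^{3/2}\,\Ex\{U\1(U>h_n^{-10})\}\le\sqrt N\,h_n^{20}\beta(N)\le\sqrt N/h_n.
\end{equation}
Embed the variables $e_i=X_i'-\Ex(X_1')$, which are bounded by $2b$ and have variance $\varsigma^2\le1$. By \eqref{eq:Sk}, $\theta_i$ has conditional mean $\varsigma^2$ and conditional $r$th moment at most $2\,r!\,(4b^2)^{r-1}$. Bernstein's maximal inequality for martingales therefore gives
\[
\Pr\Big(\max_{k\le N}|\tau_k-k\varsigma^2|>Nh_n^{-8}\Big)\le2\exp(-cNh_n^{-16}/b^2)=2e^{-ch_n^4}.
\]
Together with \eqref{eq:BM} for $\delta=h_n^{-8}$, this shows that
\[
\max_{k\le N}|W'(\tau_k)-W'(k\varsigma^2)|\le\sqrt N/h_n
\]
outside an event of probability at most $Ce^{-ch_n^4}$. The process $m^{-1/2}W'(\varsigma^2m\,\cdot)$ has the law of $\varsigma B$, and $\Gamma_m[0,\varsigma B]\le\Gamma_m[0,B]$. By \eqref{eq:bound} and \eqref{eq:drift},
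\[
\Pr(\cE\cap\Omega_1)\le\Pr\{\cE_{m,n}(B,7)\}+Ce^{-ch_n^4},
\]
which is negligible by Lemma~\ref{lem:grid}.
\end{proof}

Under Hannan's condition, we sum a maximal inequality over martingale components, as \citet{Cun15} does for the law of the iterated logarithm. Here the inequality must hold for every admissible weight and uniformly in $m$.

\begin{lem}\label{lem:Hannan}
Under \eqref{eq:standing} and Condition~\ref{cond:H0}(iii), for every $\eps>0$,
\[
\lim_{K\to\infty}\sup_m\,\Pr\big\{\Gamma_m[0,f_m](u)>(1+12\eps)h(u)\text{ for some }|n|>K,\ u\in J_{m,n}\big\}=0.
\]
\end{lem}

\begin{proof}
By stationarity, we may again label the monitoring observations $X_1,X_2,\dots$. For a sequence $e=(e_i)$, let
\[
\Lambda_m(e)=\sup_n\frac{1}{h_n\sqrt N}\max_{k\le N}\Big|\sum_{i=1}^ke_i\Big|.
\]
We first show that, if the $e_i$ are stationary martingale differences for $(\F_i)$, then
\begin{equation}\label{eq:maximal}
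\Ex\{\Lambda_m(e)\}\le C\|e_0\|_2.
\end{equation}
Take $\|e_0\|_2=1$ and let $V_k=\sum_{i=1}^k\{e_i^2+\Ex(e_i^2\mid\F_{i-1})\}$. By the maximal ergodic theorem, $\Pr(\sup_kV_k/k>a)\le2/a$. Since $e^{x-x^2/2}\le1+x+x^2/2$, the process $\exp(s\sum_{i=1}^ke_i-s^2V_k/2)$ is a supermartingale for every real $s$ \citep[see][]{BT08}. Its maximal inequality, optimized in $s$, gives
\[
\Pr\Big(\max_{k\le N}\Big|\sum_{i=1}^ke_i\Big|>yh_n\sqrt N,\ \sup_kV_k/k\le a\Big)\le2\exp\{-y^2h_n^2/(2a)\}.
\]
With $a=y^{3/2}$, we get $\Pr\{\Lambda_m(e)>y\}\le2y^{-3/2}+2\sum_n\exp(-\sqrt y\,h_n^2/2)$. By \eqref{eq:adm} and $\inf_nh_n>0$, this bound is integrable at infinity, which proves \eqref{eq:maximal}.

Let $e_i^{(j)}=P_iX_{i+j}$ and $d_i=\sum_{j\ge0}e_i^{(j)}$. Then $X_i=\sum_{j\ge0}e_{i-j}^{(j)}$ and $\|d_0\|_2=\sigma=1$. For $b>0$, let $d_i'=P_i\{d_i\1(|d_i|\le b)\}$. These are bounded, stationary ergodic martingale differences with variance $\varsigma^2\le1$, and $\|d_0-d_0'\|_2\to0$ as $b\to\infty$. For an integer $j_0$, we have $X_i=d_i'+(\rho_{i-1}-\rho_i)+r_i$, where
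\[
\rho_i=\sum_{j=1}^{j_0}\sum_{l=0}^{j-1}e_{i-l}^{(j)},\qquad r_i=d_i-d_i'+\sum_{j>j_0}\big(e_{i-j}^{(j)}-e_i^{(j)}\big).
\]
By \eqref{eq:maximal}, $\sup_m\Pr\{\Lambda_m(r)>\eps\}$ can be made arbitrarily small by taking $b$ and $j_0$ large. Fix them. As $(\rho_i)$ is stationary and square integrable, $\sup_{k\ge1}|\rho_k-\rho_0|/\sqrt k$ is almost surely finite. It is thus at most $\eps\min_{|n|>K}h_n$ with probability tending to one as $K\to\infty$.

Embed $\sum_{i=1}^kd_i'$ as $W'(\tau_k)$. By \eqref{eq:Sk}, the $\theta_i-(d_i')^2$ are martingale differences bounded in $L^2$. The strong law for martingales and the ergodic theorem then give $\tau_k/k\to\varsigma^2$ almost surely. For each $\delta\in(0,1]$, there is consequently an almost surely finite variable $U_\delta$ such that, for all $N\ge1$,
\[
N^{-1/2}\max_{k\le N}|W'(\tau_k)-W'(k\varsigma^2)|\le U_\delta+\omega(W',N,\delta).
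\]
By \eqref{eq:BM} and \eqref{eq:adm}, $\Pr\{\omega(W',N,\delta)>\eps h_n\}$ is negligible for a small enough $\delta$. Also, $\Pr(U_\delta>\eps\min_{|n|>K}h_n)\to0$ as $K\to\infty$.

Outside events of arbitrarily small probability, each of these four error terms contributes at most $3\eps h_n$ to $\Gamma_m$ on $J_{m,n}$, for all $|n|>K$, by \eqref{eq:bound}. The remaining term has the law of $\Gamma_m[0,\varsigma B]\le\Gamma_m[0,B]$, and Lemma~\ref{lem:grid} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:H0}]
The functional central limit theorem holds in all three cases. Under (i), it holds for $f_m$, which by stationarity has the law of the rescaled partial sum process of $X_1,X_2,\dots$. Under (ii), it is Donsker's theorem, and for (iii) see \citet{Han79} and \citet{DMV07}. Hence $(z_m,f_m)$ converges weakly to $(Z,B)$, uniformly on compact sets.

Let $L_m^K$ and $L^K$ be the suprema of the ratios in \eqref{eq:repr} over $u\in[2^{-K},2^{K+1}]$. By the extended continuous mapping theorem, $L_m^K$ converges in distribution to $L^K$. The distribution function of $L^K$ takes values in $(0,1)$ on $(0,\infty)$, so it is continuous there by Ehrhard's inequality. As $L^K\uparrow L$, for every $x>0$,
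\[
\limsup_m\Pr(L_m\le x)\le\lim_{K\to\infty}\Pr(L^K\le x)=\Pr(L\le x).
\]
This proves \eqref{eq:main} when $\Pr(L\le x)=0$. Otherwise, since $\Pr(L^K\le x)\ge\Pr(L\le x)$, it is enough to show that
\begin{equation}\label{eq:tail}
\lim_{K\to\infty}\limsup_m\Pr\big\{\Gamma_m[z_m,f_m](u)>xh(u)\text{ for some }|n|>K,\ u\in J_{m,n}\big\}=0.
\end{equation}

Under (i) or (ii), rescale $w$ so that $x=1$. Then $\sum_n\pi_n<\infty$ by Theorem~\ref{thm:limit}(a). Replacing $h(u)$ by $\min\{h(u),1+|\log_2u|\}$ enlarges the event in \eqref{eq:tail} and, by \eqref{eq:pin}, increases $\pi_n$ by at most $Ce^{-cn^2}$. We may thus assume \eqref{eq:standing}. Since $z_m=O_\Pr(1)$ and $2^{-|n|/2}h_n\to0$, with arbitrarily high probability the contribution of $z_m$ in \eqref{eq:bound} is at most $1/h_n$ for all $|n|>K$, once $K$ is large. Now \eqref{eq:tail} follows from Lemma~\ref{lem:exact}.

Under (iii), it remains to treat $x>x_0$. Rescale $w$ so that $x_0<1<x$. Again $\sum_n\pi_n<\infty$, and the same argument gives \eqref{eq:tail} from Lemma~\ref{lem:Hannan} with $1+12\eps<x$.

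In all cases, \eqref{eq:main} holds on a dense subset of $(0,\infty)$, which implies convergence in distribution in $[0,\infty]$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:sharp}]
(a) When the variance is finite, the claim follows from Theorems~\ref{thm:H0} and~\ref{thm:limit}(b). It remains to show that $D_m(2m)=O_\Pr(1)$ forces a finite variance. Since $D_m(2m)$ is a seminorm of the data, it is also $O_\Pr(1)$ when computed from $\tilde X_i=X_i-X_i'$, where $(X_i')$ is an independent copy of $(X_i)$. Changing the sign of those $\tilde X_i$ with $|\tilde X_i|>b$ preserves the law of the sequence, and the average of the two sequences is $\tilde X_i\1(|\tilde X_i|\le b)$. Hence $D_m(2m)$, computed from the latter, is $O_\Pr(1)$ uniformly in $b$. By Donsker's theorem, it converges in distribution to $\sigma_bD(2)$, where $\sigma_b^2=\Ex\{\tilde X_1^2\1(|\tilde X_1|\le b)\}$. So $\sup_b\sigma_b<\infty$, that is, $\Ex(\tilde X_1^2)<\infty$, and therefore $\Ex(X_1^2)<\infty$.

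(b) Rescale $w$ so that $x_0=1$. Let $\zeta_{i,r}$, $i\in\Z$, $r\ge0$, be independent standard normal variables and, for integers $n_r\ge1$ to be chosen, let
\[
X_i=\zeta_{i,0}+\sum_{r\ge1}2^{-r}\Big(\zeta_{i,r}-\frac1{n_r}\sum_{j=1}^{n_r}\zeta_{i-j,r}\Big).
\]
Then (iii) holds, with $\sum_j\|P_{-j}X_0\|_2\le3$ and $\sigma=1$. Fix $r\ge1$. The i.i.d.\ sequence $\zeta_{i,0}+2^{-r}\zeta_{i,r}$ has variance larger than one. By Theorem~\ref{thm:H0}, there are thus $m_r\ge r$ and $k_r<\infty$ such that, for this sequence, $D_{m_r}(k)>w(k/m_r)$ for some $k\le k_r$ with probability larger than $1-1/r$. This event is an open condition on finitely many observations, and the $r$th moving average tends to zero in probability as $n_r\to\infty$. Choose $n_r$ so that the inequality persists after this moving average is subtracted. The other terms of $X_i$ form an independent centered Gaussian sequence, so Anderson's inequality gives $\Pr(L_{m_r}\le1)<1/r$.
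\end{proof}

\section{Proofs of the results under alternatives}\label{app:H1}

\begin{proof}[\bf Proof of Theorem~\ref{thm:H1}]
Write $k^\star=k_m^\star$, and take $k=3k^\star$ and $u=k/m-1$, so that $2k^\star\le mu\le3k^\star$. Decompose the data into a centered noise and the signal $\Delta_m\1(i>k^\star)$, the common mean being irrelevant. By stationarity and the functional central limit theorem, the partial sums of the noise up to time $k$ are uniformly $O_\Pr(\sqrt{k^\star})$. By the first inequality in \eqref{eq:bound}, the noise contributes $O_\Pr(1)$ to $\Gamma_m[z_m,f_m](u)$. For the signal and $k^\star\le j<2k^\star$,
\[
|g_u(j/m-1)|=m^{-1/2}|\Delta_m|\,(k^\star-j/3)\ge m^{-1/2}|\Delta_m|\,k^\star/3.
\]
Hence
\[
\Gamma_m[z_m,f_m](u)\ge u^{-\kappa}\Big(\frac{k^\star}{m}\Big)^{1/p}\frac{|\Delta_m|k^\star}{3\sqrt m}-O_\Pr(1)\ge3^{-\kappa-1}|\Delta_m|\sqrt{k^\star}-O_\Pr(1).
\]
Admissibility implies $\inf h>0$, and the claim follows from \eqref{eq:repr}.
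\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:lower}]
We use the usual second moment method. For a large integer $J$ and $J<j\le2J$, let $k_j=m4^j$, $\mathcal L_j=\dd\Pr_{k_j}/\dd\Pr_0$ and $a_j^2=b^2\ell(4^j)$. Then $a_j^2\le a^2:=b^2\log(2J\log4)$ and, by convexity,
\[
\Ex_0(\mathcal L_i\mathcal L_j)=\exp(a_ia_j2^{-|i-j|})\le1+2^{-|i-j|}e^{a^2}.
\]
The variance of $J^{-1}\sum_j\mathcal L_j$ under $\Pr_0$ is thus at most $3e^{a^2}/J$, which tends to zero as $J\to\infty$ because $b<1$. Hence $J^{-1}\sum_j\Pr_{k_j}(A)\to\Pr_0(A)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:test} and Corollary~\ref{cor:small}}\label{app:test}

We write $\asymp$ when a ratio is bounded away from zero and infinity for large arguments. The two ends $u\to0$ and $u\to\infty$ are treated together by setting, respectively,
\[
Y_u(v)=\{B(v)-B(u)\}\1(v\le u)\qquad\text{or}\qquad Y_u(v)=\Big\{B(v)-\frac vuB(u)\Big\}\1(v\le u),
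\]
and $\bar F=\bar F_0$ or $\bar F=\bar F_\infty$. Let $\|\cdot\|$ be the norm of $L^p(0,\infty)$, $G^*(u)=u^{-\kappa}\|Y_u\|$ and $Q(x)=\Pr(\sup_{[1,2]}G^*>x)$. By Brownian scaling, each $G^*(u)$ has survival function $\bar F$, and $\sup_{J_n}G^*$ has survival function $Q$.

\begin{lem}\label{lem:Q}
We have $Q(x)\asymp x^2\bar F(x)$ and $Q(x\pm1/x)\asymp Q(x)$.
\end{lem}

\begin{proof}
The function $\psi=\Phi^{-1}(1-\bar F)$ is concave. Since $\bar F$ has Gaussian upper and lower bounds, $cx\le\psi(x)\le Cx$ for large $x$, so the slopes of $\psi$ eventually lie between two positive constants. Using $\bar\Phi(a+b)\le e^{-ab}\bar\Phi(a)$ for $a,b\ge0$ and the bound on $(\log\bar\Phi)'$ above, we obtain, for large $x$ and all $y\ge0$,
\begin{equation}\label{eq:F}
\bar F(x+y)\le e^{-cxy}\bar F(x),\qquad\bar F(x-2/x)\le C\bar F(x).
\end{equation}
The second claim of the lemma therefore follows from the first.

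The process $(Y_u)$ has independent symmetric increments. This is clear in the first case. In the second, for $u<u'$, $Y_{u'}-Y_u$ is a function of $(B(s))_{s\ge u}$, whereas $(Y_r)_{r\le u}$ is a function of the bridge $Y_u$, which is independent of $(B(s))_{s\ge u}$. Split $[1,2]$ into $\lceil x^2\rceil$ equal intervals. On each of them, say $[u,u']$, L\'evy's inequality and \eqref{eq:F} give
\[
\Pr\big(\sup\nolimits_{[u,u']}G^*>x\big)\le2\Pr(\|Y_{u'}\|>xu^\kappa)\le2\bar F\{x(1+x^{-2})^{-\kappa}\}\le C\bar F(x).
\]
Hence $Q(x)\le Cx^2\bar F(x)$.

For the lower bound, let $1\le u<u'\le2$ and $\tau=u'/u-1$. In both cases,
\[
\|Y_{u'}-Y_u\|\le C\Big\{\sup_{v\in[u,u']}|B(v)-B(u)|+\tau|B(u')|\Big\},
\]
so that $\Pr(\|Y_{u'}-Y_u\|>y)\le Ce^{-cy^2/\tau}$. As $(1+\tau)^\kappa\ge1+\tau/3$, the event $G^*(u')>x$ implies that $G^*(u)>x+x\tau/6$ or $\|Y_{u'}-Y_u\|>x\tau/6$. By independence and \eqref{eq:F},
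\[
\Pr\{G^*(u)>x,\ G^*(u')>x\}\le C\bar F(x)e^{-cx^2\tau}.
\]
Apply this to the points $u_i=1+iM/x^2$ of $[1,2]$, for which $x^2\tau\ge M|i-i'|/2$. For a large enough fixed $M$, Bonferroni's inequality yields $Q(x)\ge x^2\bar F(x)/(2M)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:test}]
By Theorem~\ref{thm:limit}(a), it suffices to show, at each end, that $\sum_n\pi_n$ and the corresponding integral converge together. If $h$ is bounded at that end, both diverge. So assume that $h\to\infty$ there. By Lemma~\ref{lem:Q}, the integrand can be replaced by $Q\{h(u)\}/u$. Replacing $h(u)$ by $\min\{h(u),1+|\log_2u|\}$ preserves monotonicity and the nature of both the series and the integral, so we may assume that $h_n^+=\max_{J_n}h\le2+|n|$.

Comparing the coefficients of $B(u)$ in $g_u$ and $Y_u$ gives
\[
\sup\nolimits_{J_n}|G-G^*|\le C2^{-|n|/2}(|Z|+\|B\|_{(n)}).
\]
The probability $e_n$ that this exceeds $1/(2+|n|)$ is summable, and
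\[
Q(h_n^++1/h_n^+)-e_n\le\pi_n\le Q(h_n-1/h_n)+e_n.
\]
By monotonicity, $h_n^+$ equals $h_{n-1}$ near zero and $h_{n+1}$ near infinity. By Lemma~\ref{lem:Q}, $\sum_n\pi_n$ thus converges if and only if $\sum_nQ(h_n)$ does. Since $Q\circ h$ is monotone, this is equivalent to the convergence of $\int Q\{h(u)\}\,\dd u/u$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:small}]
If $\phi(t)=t^\eta$, the series in \eqref{eq:adm} converges for every $c>0$. Then $x_0=0$ by \eqref{eq:pin} and Theorem~\ref{thm:limit}(a), and continuity follows from Theorem~\ref{thm:limit}(c) and $L>0$.

In the other cases, $xh$ is monotone at both ends for every $x>0$ and grows polynomially as $u\to0$, so only the integral at infinity matters. We have $\bar F_\infty(y)\asymp e^{-2y^2}$ for $p=\infty$ by Kolmogorov's formula, $\bar F_\infty(y)\asymp y^{-1}e^{-6y^2}$ for $p=1$ \citep{Tol00,JL07}, and $\bar F_\infty(y)\asymp y^{-1}e^{-\pi^2y^2/2}$ for $p=2$ \citep{Zol61}. In all three cases, $y^2\bar F_\infty(y)\asymp y^{2(a_0-1)}e^{-\lambda y^2}$.

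Apply Theorem~\ref{thm:test} to $xh$ and substitute $s=\log\log u$. In (a), the integral has the same nature as $\int^\infty s^{a_0-1}e^{(1-\lambda x^2)s}\,\dd s$, which converges if and only if $\lambda x^2>1$. So $x_0=\lambda^{-1/2}$ and there is no atom at $x_0$. In (b), it has the same nature as $\int^\infty s^{a_0-1-ax^2}e^{(1-x^2)s}\,\dd s$. The latter converges for $x>1$, diverges for $x<1$ and, for $x=1$, converges if and only if $a>a_0$.
\end{proof}

\end{document}
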